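\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[*-homomorphisms and sofic groups]{*-homomorphisms between groupoid C*-algebras and sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22, 46L05, 20F65}

\begin{document}

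\begin{abstract}
We classify the *-homomorphisms between reduced C*-algebras of Hausdorff \'etale groupoids which preserve the property of being supported in a bisection. Each of them is given by a groupoid homomorphism and a cocycle, and we study which kernels the groupoid homomorphism can have. The kernel groups are always sofic, and they are amenable if the domain C*-algebra is exact. Conversely, in the second countable case, all data with sofic kernel groups are realized on the C*-algebra of an effective groupoid. We also give a necessary and sufficient condition for the factorization that is assumed in Komura's structure theorem. In particular, this factorization can fail for effective groupoids, which settles a problem posed by Komura.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with maps between the reduced C*-algebras of \'etale groupoids. These algebras go back to Renault \cite{Renault80}, who later showed that an effective \'etale groupoid $G$ can be recovered from the inclusion $C_0(G^{(0)})\subset C^*_r(G)$ \cite{Renault08}. One would like to have a similar dictionary for *-homomorphisms which are not isomorphisms.

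Our starting point is the main theorem of Komura \cite{Komura}. Let $H$ be effective, and let $\varphi\colon C^*_r(G)\to C^*_r(H)$ be a *-homomorphism which maps $C_0(G^{(0)})$ onto an ideal of $C_0(H^{(0)})$. Komura attaches to $\varphi$ a closed invariant set $F\subset G^{(0)}$, a groupoid homomorphism $\Phi\colon G_F\to H$ and a cocycle $c\colon G_F\to\T$, which describe $\varphi$ on each bisection. A global formula is derived under the assumption that $\varphi$ factors through a *-homomorphism $\widetilde{\varphi}$ on $C^*_r(G_F)$. Komura observes that $\widetilde\varphi$ exists if $G$ is inner exact, gives a non-effective example where it does not, and asks whether it always exists for effective $G$. Another example in \cite{Komura} shows that some data $(F,\Phi,c)$ come from no *-homomorphism. Thus two problems remain: to decide which data occur, and to decide when $\widetilde\varphi$ exists.

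The ideal condition has been relaxed in another line of work. Building on Li \cite{Li}, Taylor \cite{Taylor} describes the *-homomorphisms between Cartan pairs which preserve the normalizers and the conditional expectations, using the actors of \cite{BS,MZ}. Gardella and Gundelach \cite{GG} prove an $L^p$-analogue. Preserving the expectations amounts to saying that $\Phi$ has trivial kernel, so neither of the two problems arises there. In the converse direction, a map between the reduced algebras is known to exist for correspondences with a free left action \cite[Proposition A.1]{LM}, and for quotients by open normal subgroupoids with amenable fibres \cite[Proposition 2.6]{KKLRU}.

We answer both problems in terms of the fibres of the kernel of $\Phi$, which we call the kernel groups. We work with the *-homomorphisms that preserve the property of being supported in a bisection, and call them spatial. They include the maps studied in \cite{Komura} and, for effective $H$, all maps that preserve the normalizers (Proposition \ref{prop automatic}). Our first main theorem, Theorem \ref{thm main}, classifies the spatial *-homomorphisms with no effectiveness assumption, no ideal condition and no condition on the expectations. It shows that the kernel groups are always \emph{sofic}. If $C^*_r(G)$ is exact, then the data which occur are precisely those with amenable kernel groups, and $\widetilde\varphi$ always exists (Corollary \ref{cor exact}). The theorem also characterizes the existence of $\widetilde\varphi$ in the full generality of \cite{Komura}. For $\sigma$-compact $G$, the condition is that the kernel groups are amenable on a dense subset of $F$ (Corollary \ref{cor Komura}).

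Our second main theorem, Theorem \ref{thm realization}, shows that soficity is the only general obstruction. Every second countable \'etale groupoid is of the form $G_F$ for an effective groupoid $G$ on whose C*-algebra all data with sofic kernel groups are realized. For instance, a countable group appears as $G_F$ for a character of some $C^*_r(G)$ if and only if it is sofic (Corollary \ref{cor sofic}). Hence every countable non-amenable sofic group gives a negative answer to Komura's question. Soficity is a real restriction, since non-sofic groups are now known to exist. The first example is due to OpenAI; see \cite{FF}.

Several of our tools come from earlier work. Our boundedness condition is a continuity condition for the exotic norms of Christensen and Neshveyev \cite{CN1}, and Lemma \ref{lem generic} is a variant of their theorem that these norms are generically the reduced ones \cite[Theorem 5.1]{CN2}. See \cite[Theorem 3.1]{CN3} for a related necessary condition for weak containment, and \cite{Boldrini} for a minimal groupoid with an exotic norm. The passage from F\o lner sets to sofic approximations follows an idea of Elek and Szab\'o \cite{ES}, and our use of exactness is modelled on an argument of Wassermann \cite{Wassermann}. Groupoids built from approximations of groups or from spaces of subgroups appear in \cite{HLS,Willett,AFS,Elek}. Unlike \cite{Taylor}, we treat neither twists nor non-Hausdorff groupoids.

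The paper has two further sections. Section \ref{sec prelim} fixes notation. In Subsection \ref{subsec description}, we state Theorem \ref{thm main} and obtain the description of spatial *-homomorphisms. In Subsection \ref{subsec kernels}, we study the kernel groups, finish the proof and give applications. Subsection \ref{subsec realization} contains the realization theorem and examples.

\section{Preliminaries}\label{sec prelim}

This section collects the facts about groupoids, their C*-algebras and discrete groups that we use. General references are \cite{Renault80,Sims,BO}.

\subsection{\'Etale groupoids}

\'Etale groupoids are locally compact and Hausdorff unless we say otherwise. We write $d,r\colon G\to G^{(0)}$ for the domain and range maps, and put $G_x\defeq d^{-1}(x)$, $G^x\defeq r^{-1}(x)$ and $G^x_x\defeq G_x\cap G^x$. For a closed invariant set $F\subset G^{(0)}$, the set $G_F\defeq d^{-1}(F)$ is an \'etale groupoid. Put $\Iso(G)\defeq\bigcup_x G_x^x$. We call $G$ effective if the interior $\Iso(G)^\circ$ equals $G^{(0)}$. This holds if $G_x^x$ is trivial for a dense set of units $x$.

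The set of open bisections is denoted by $\Bis(G)$. For $U\in\Bis(G)$ and $\beta\in G$ with $r(\beta)\in d(U)$, we write $U\beta$ for $\alpha\beta$, where $\alpha$ is the element of $U$ with $d(\alpha)=r(\beta)$. The map $\beta\mapsto U\beta$ is injective.

Let $G$ act continuously on a locally compact Hausdorff space $Y$ with anchor map $\rho\colon Y\to G^{(0)}$. Then
\[
G\ltimes Y\defeq\{(\alpha,y)\in G\times Y\mid d(\alpha)=\rho(y)\}
\]
is an \'etale groupoid with unit space $Y$, where $d(\alpha,y)=y$, $r(\alpha,y)=\alpha y$ and $(\alpha,\beta y)(\beta,y)=(\alpha\beta,y)$.

A subgroupoid $M$ with $G^{(0)}\subset M\subset\Iso(G)$ is called normal if it is invariant under conjugation. If $M$ is normal and clopen, then the set of cosets $G/M$ is a Hausdorff \'etale groupoid with unit space $G^{(0)}$, and the quotient map is a local homeomorphism \cite{KomuraQuot}.

A continuous map is called quasi-open if the image of every nonempty open set has nonempty interior. Under such a map, preimages of meagre sets are meagre.

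\subsection{Groupoid C*-algebras}

The convolution algebra $C_c(G)$ is spanned by the subspaces $C_c(U)$ with $U\in\Bis(G)$. It acts on $\ell^2(G)=\bigoplus_x\ell^2(G_x)$ by
\[
\lambda(f)\delta_\beta\defeq\sum_{\alpha\in G_{r(\beta)}}f(\alpha)\delta_{\alpha\beta},
\]
and $C^*_r(G)$ is its completion for the norm $\lVert f\rVert\defeq\lVert\lambda(f)\rVert$. On each $C_c(U)$ this is the supremum norm. Inner products are linear in the second variable.

By \cite[Proposition II.4.2]{Renault80}, the elements of $C^*_r(G)$ can be regarded as continuous functions on $G$ with $\lvert a(\alpha)\rvert\le\lVert a\rVert$, and the formulas for the convolution and the involution remain valid. We put $\supp^\circ(a)\defeq\{\alpha\in G\mid a(\alpha)\neq0\}$. Restriction to $G^{(0)}$ is a faithful conditional expectation $\E_G\colon C^*_r(G)\to C_0(G^{(0)})$. For a closed invariant set $F$, restriction maps $C_c(G)$ onto $C_c(G_F)$ and extends to a *-homomorphism $q\colon C^*_r(G)\to C^*_r(G_F)$.

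An element $a\in C^*_r(G)$ is a normalizer if $aC_0(G^{(0)})a^*$ and $a^*C_0(G^{(0)})a$ lie in $C_0(G^{(0)})$. The elements of $C_c(U)$ with $U\in\Bis(G)$ are normalizers. If $G$ is effective, then the open support of every normalizer is a bisection \cite[Proposition 4.8]{Renault08}.

A C*-algebra $A$ is exact if $(A\otimes B)/(A\otimes J)=A\otimes(B/J)$ for every C*-algebra $B$ and every closed ideal $J\subset B$. Here $\otimes$ is the minimal tensor product.

\subsection{Amenable groups and sofic groups}

Let $K$ be a discrete group with left regular representation $\lambda_K$. By \cite[Theorem 2.6.8]{BO}, each of the following is equivalent to the amenability of $K$: the representation $\lambda_K$ has almost invariant vectors; $C^*(K)=C^*_r(K)$; and $\lVert\sum_{k\in S}\lambda_K(k)\rVert=\lvert S\rvert$ for every finite set $S\subset K$.

A sofic approximation of a countable group $K$ is a sequence of maps $\sigma_n\colon K\to\Sym(E_n)$, where the sets $E_n$ are finite and nonempty, with the following properties.
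\begin{enumerate}
\item For $s,t\in K$, the proportion of $e\in E_n$ with $\sigma_n(s)\sigma_n(t)e=\sigma_n(st)e$ tends to $1$.
\item For $s\neq t$, the proportion of $e\in E_n$ with $\sigma_n(s)e\neq\sigma_n(t)e$ tends to $1$.
\end{enumerate}
A group is sofic if each of its countable subgroups has a sofic approximation. Amenable groups and residually finite groups are sofic.

\section{Main theorems}

\subsection{Spatial *-homomorphisms}\label{subsec description}

Throughout this subsection and the next, $G$ and $H$ are arbitrary \'etale groupoids. We need three definitions to state the first main theorem.

\begin{defi}
A *-homomorphism $\varphi\colon C^*_r(G)\to C^*_r(H)$ is \emph{spatial} if $\supp^\circ(\varphi(f))$ is a bisection for all $U\in\Bis(G)$ and $f\in C_c(U)$.
\end{defi}

\begin{defi}
A \emph{triple} $(Y,\Phi,c)$ from $G$ to $H$ consists of
\begin{enumerate}
\item an open set $Y\subset H^{(0)}$ with a continuous action of $G$ whose anchor map $\rho\colon Y\to G^{(0)}$ is proper,
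\item a continuous groupoid homomorphism $\Phi\colon G\ltimes Y\to H$ which is the inclusion map on the unit space $Y$, and
\item a continuous cocycle, that is, a continuous groupoid homomorphism $c\colon G\ltimes Y\to\T$.
\end{enumerate}
For $f\in C_c(G)$ and $\eta\in H$, we put
\begin{equation}\label{eq formula}
\varphi_{\Phi,c}(f)(\eta)\defeq\sum_{(\alpha,y)\in\Phi^{-1}(\eta)}c(\alpha,y)f(\alpha).
\end{equation}
The \emph{kernel group} at $y\in Y$ is the subgroup
\[
K_y\defeq\{\alpha\in G_{\rho(y)}\mid\Phi(\alpha,y)=y\}
\]
of $G^{\rho(y)}_{\rho(y)}$. It carries the character $\chi_y(\alpha)\defeq c(\alpha,y)$.
\end{defi}

For $Y=H^{(0)}$, the first two items are the same thing as a proper actor in the sense of \cite{Taylor}.

\begin{defi}
Let $x\in G^{(0)}$, let $K\subset G^x_x$ be a subgroup and let $\chi\colon K\to\T$ be a character. Put
\[
\omega_{K,\chi}(f)\defeq\sum_{k\in K}\chi(k)f(k)\qquad(f\in C_c(G)).
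\]
We say that the pair $(K,\chi)$ at $x$ is \emph{tempered in $G$} if $\lvert\omega_{K,\chi}(f)\rvert\le\lVert f\rVert$ for all $f\in C_c(G)$.
\end{defi}

\begin{thm}\label{thm main}
Let $G$ and $H$ be \'etale groupoids. Every spatial *-homomorphism $C^*_r(G)\to C^*_r(H)$ agrees on $C_c(G)$ with $\varphi_{\Phi,c}$ for exactly one triple. Moreover, the following hold for every triple $(Y,\Phi,c)$ from $G$ to $H$.
\begin{enumerate}
\item The map $\varphi_{\Phi,c}$ extends to a *-homomorphism $C^*_r(G)\to C^*_r(H)$ if and only if $(K_y,\chi_y)$ is tempered in $G$ for every $y\in Y$. The extension is spatial.
\item If every $K_y$ is amenable, then $\varphi_{\Phi,c}$ extends. If it extends, then every $K_y$ is sofic. If it extends and $C^*_r(G)$ is exact, then every $K_y$ is amenable.
\item The set $F\defeq\rho(Y)$ is closed and invariant. Consider the following conditions.
\begin{enumerate}
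\item There is a *-homomorphism $\widetilde\varphi\colon C^*_r(G_F)\to C^*_r(H)$ such that $\widetilde\varphi\circ q$ extends $\varphi_{\Phi,c}$.
\item For every compact set $C\subset G_F$, the set of $y$ such that $K_y\cap C$ generates an amenable group is dense in $Y$.
\item The set of $y$ such that $K_y$ is amenable is dense in $Y$.
\end{enumerate}
Then (c)$\Rightarrow$(b)$\Rightarrow$(a). If $\rho\colon Y\to F$ is quasi-open, then (a) and (b) are equivalent. If in addition $G_F$ is $\sigma$-compact, then all three are equivalent.
\end{enumerate}
\end{thm}

Roughly speaking, a spatial *-homomorphism is a triple whose kernel is small enough, and ``small enough'' lies between amenable and sofic. In this subsection we prove the first assertion and (1), by a pointwise version of the arguments in \cite{Komura,Taylor}. Parts (2) and (3) are proved in Subsection \ref{subsec kernels}.

We begin with any *-homomorphism $\varphi\colon C^*_r(G)\to C^*_r(H)$ such that $\varphi(C_0(G^{(0)}))\subset C_0(H^{(0)})$. By Gelfand duality, there are a unique open set $Y\subset H^{(0)}$ and a unique proper continuous map $\rho\colon Y\to G^{(0)}$ such that, for each $e\in C_0(G^{(0)})$, the function $\varphi(e)$ equals $e\circ\rho$ on $Y$ and vanishes elsewhere.

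\begin{lem}\label{lem vectors}
Assume that $\varphi(C_0(G^{(0)}))\subset C_0(H^{(0)})$. There are unique unit vectors $\xi_{\alpha,y}\in\ell^2(H_y)$, indexed by $y\in Y$ and $\alpha\in G_{\rho(y)}$, such that
\begin{equation}\label{eq vectors}
\varphi(f)|_{H_y}=\sum_{\alpha\in G_{\rho(y)}}f(\alpha)\xi_{\alpha,y}\qquad(f\in C_c(G)).
\end{equation}
For $y\in H^{(0)}\setminus Y$, we have $\varphi(f)|_{H_y}=0$. If $\xi_{\alpha,y}(\eta)\neq0$, then $r(\eta)\in Y$ and $\rho(r(\eta))=r(\alpha)$.
\end{lem}

\begin{proof}
Let $U\in\Bis(G)$, $f\in C_c(U)$ and $y\in H^{(0)}$. Since $f^*f\in C_0(G^{(0)})$, we have
\begin{equation}\label{eq norm}
\sum_{\eta\in H_y}\lvert\varphi(f)(\eta)\rvert^2=\varphi(f^*f)(y)=
\begin{cases}
\lvert f(U\rho(y))\rvert^2&\text{if }y\in\rho^{-1}(d(U)),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Given $y\in Y$ and $\alpha\in G_{\rho(y)}$, choose such an $f$ with $f(\alpha)=1$. We are forced to put $\xi_{\alpha,y}\defeq\varphi(f)|_{H_y}$, and this is a unit vector. Let $g\in C_c(U')$ be another choice, and take $e\in C_c(d(U\cap U'))$ with $e(\rho(y))=1$. The convolution $(f-g)e$ belongs to $C_c(U\cap U')$ and vanishes at $\alpha$. By \eqref{eq norm},
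\[
\varphi(f-g)|_{H_y}=\varphi((f-g)e)|_{H_y}=0.
\]
So $\xi_{\alpha,y}$ does not depend on the choice. Together with \eqref{eq norm}, this gives the first two assertions for functions supported in a bisection, and hence for all $f\in C_c(G)$.

Suppose that $\xi_{\alpha,y}(\eta)\ne0$, and let $f$ be as above. For every $e\in C_0(G^{(0)})$,
\[
\varphi(e)(r(\eta))\,\xi_{\alpha,y}(\eta)=\varphi(ef)(\eta)=e(r(\alpha))\,\xi_{\alpha,y}(\eta).
\]
Thus $\varphi(e)(r(\eta))=e(r(\alpha))$ for all $e$, which is the last assertion.
\end{proof}

Spatiality is often automatic.

\begin{prop}\label{prop automatic}
A *-homomorphism $\varphi\colon C^*_r(G)\to C^*_r(H)$ is spatial in each of the following cases.
\begin{enumerate}
\item $H$ is effective and $\varphi$ maps normalizers to normalizers.
\item $\varphi(C_0(G^{(0)}))\subset C_0(H^{(0)})$, and the interior of
\[
R\defeq\{\eta\in H\mid d(\eta),r(\eta)\in Y,\ \rho(d(\eta))=\rho(r(\eta))\}
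\]
is contained in $H^{(0)}$.
\item $H$ is effective and $\varphi(C_0(G^{(0)}))$ is an ideal of $C_0(H^{(0)})$.
\end{enumerate}
In case (3), $\rho$ is a homeomorphism onto its image.
\end{prop}

\begin{proof}
Case (1) follows from the facts on normalizers recalled in Section \ref{sec prelim}.

In case (2), let $U\in\Bis(G)$, $f\in C_c(U)$ and $W\defeq\supp^\circ(\varphi(f))$. If $\eta_1,\eta_2\in W$ have the same domain $y$, then $\rho(r(\eta_1))=r(U\rho(y))=\rho(r(\eta_2))$ by Lemma \ref{lem vectors}. Hence the open set $WW^{-1}$ lies in $R$, and therefore in $H^{(0)}$. This means that $d$ is injective on $W$. The same argument for $f^*$ shows that $r$ is injective on $W$.

In case (3), we have $\varphi(C_0(G^{(0)}))=C_0(Y)$, so $\rho$ is injective. Being proper, it is a homeomorphism onto its image. Moreover $R\subset\Iso(H)$, so (2) applies.
\end{proof}

\begin{prop}\label{prop triple}
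Let $\varphi\colon C^*_r(G)\to C^*_r(H)$ be spatial. Then there is a unique triple $(Y,\Phi,c)$ such that $\varphi=\varphi_{\Phi,c}$ on $C_c(G)$.
\end{prop}

\begin{proof}
For $e\in C_c(G^{(0)})$, the function $\varphi(e^*e)=\varphi(e)^*\varphi(e)$ is supported in $H^{(0)}$. Hence $\varphi(C_0(G^{(0)}))\subset C_0(H^{(0)})$, and Lemma \ref{lem vectors} applies. By spatiality, each $\xi_{\alpha,y}$ is supported at one point. We can therefore write
\begin{equation}\label{eq point mass}
\xi_{\alpha,y}=c(\alpha,y)\delta_{\Phi(\alpha,y)}
\end{equation}
with $c(\alpha,y)\in\T$ and $\Phi(\alpha,y)\in H_y$. Put $\alpha y\defeq r(\Phi(\alpha,y))$. By Lemma \ref{lem vectors}, $\alpha y\in Y$ and $\rho(\alpha y)=r(\alpha)$. Applying \eqref{eq vectors} to functions on $G^{(0)}$ gives $\Phi(\rho(y),y)=y$.

Let $U\in\Bis(G)$, $f\in C_c(U)$ and $W\defeq\supp^\circ(\varphi(f))\in\Bis(H)$. On the open set of pairs $(\alpha,y)$ with $f(\alpha)\neq0$, we have
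\[
\Phi(\alpha,y)=Wy,\qquad c(\alpha,y)=\varphi(f)(Wy)/f(\alpha).
\]
So $\Phi$, $c$ and $(\alpha,y)\mapsto\alpha y$ are continuous.

Let $d(\beta)=\rho(y)$ and $d(\alpha)=r(\beta)$. Take $f$ and $g$ compactly supported in open bisections with $f(\alpha)=g(\beta)=1$. Restricting $\varphi(fg)=\varphi(f)\varphi(g)$ to $H_y$, we get
\[
c(\alpha\beta,y)\,\delta_{\Phi(\alpha\beta,y)}=c(\alpha,\beta y)c(\beta,y)\,\delta_{\Phi(\alpha,\beta y)\Phi(\beta,y)}.
\]
It follows that $(\alpha\beta)y=\alpha(\beta y)$ and that $\Phi$ and $c$ are homomorphisms on $G\ltimes Y$. Thus $(Y,\Phi,c)$ is a triple, and \eqref{eq vectors} becomes \eqref{eq formula}.

If any triple induces $\varphi$, then \eqref{eq formula} for $f\in C_c(G^{(0)})$ shows that its open set and anchor map are the ones given by Gelfand duality. Then \eqref{eq point mass} holds by the uniqueness in Lemma \ref{lem vectors}. This determines $\Phi$, $c$ and the action.
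\end{proof}

We turn to the converse direction, which is Theorem \ref{thm main} (1).

\begin{prop}\label{prop bounded}
For every triple, $\varphi_{\Phi,c}$ is a *-homomorphism $C_c(G)\to C_c(H)$, and
\begin{equation}\label{eq expectation}
\varphi_{\Phi,c}(f)(y)=\omega_{K_y,\chi_y}(f)\qquad(f\in C_c(G),\ y\in Y).
\end{equation}
It extends to a *-homomorphism $C^*_r(G)\to C^*_r(H)$ if and only if every $(K_y,\chi_y)$ is tempered in $G$. The extension is spatial.
\end{prop}

\begin{proof}
Let $U\in\Bis(G)$. The map $y\mapsto\Phi(U\rho(y),y)$ is a continuous section of the local homeomorphism $d\colon H\to H^{(0)}$ over the open set $\rho^{-1}(d(U))$. So its image $W$ is open. Since $y\mapsto(U\rho(y))y$ is injective, $W$ is a bisection. For $f\in C_c(U)$, the function $\varphi_{\Phi,c}(f)$ vanishes outside $W$, and its value at $\Phi(\alpha,y)$ with $\alpha\in U$ is $c(\alpha,y)f(\alpha)$. As $\rho$ is proper, it belongs to $C_c(W)$. This also shows that an extension is spatial.

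Two elements of $G\ltimes Y$ are composable if and only if their images under $\Phi$ are. Hence $\varphi_{\Phi,c}$ preserves products and adjoints of functions supported in bisections, and so it is a *-homomorphism. Formula \eqref{eq expectation} is a special case of \eqref{eq formula}. It shows that the pairs are tempered if the extension exists.

Conversely, assume that all the pairs are tempered. Let $f\in C_c(G)$, $b\defeq\varphi_{\Phi,c}(f^*f)$ and $0<t<\lVert b\rVert$. Then $b_t\defeq(b-t)_+$ is a nonzero positive element of $C^*_r(H)$, and $b^n\geq t^{n-1}b_t$ for all $n\ge1$. Since $b^n$ vanishes on $H^{(0)}\setminus Y$, we obtain
\[
t^{n-1}\lVert\E_H(b_t)\rVert\le\lVert\E_H(b^n)\rVert=\sup_{y\in Y}\lvert\omega_{K_y,\chi_y}((f^*f)^n)\rvert\le\lVert f\rVert^{2n}.
\]
We have $\E_H(b_t)\ne0$ by faithfulness, so taking $n$-th roots gives $t\le\lVert f\rVert^2$. Therefore $\lVert\varphi_{\Phi,c}(f)\rVert^2=\lVert b\rVert\le\lVert f\rVert^2$.
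\end{proof}

\begin{rem}
By \eqref{eq expectation}, a spatial *-homomorphism satisfies $\E_H\circ\varphi=\varphi\circ\E_G$ if and only if all its kernel groups are trivial. This is the case considered in \cite{Li,Taylor}.
\end{rem}

Before leaving the algebraic part, we note that Lemma \ref{lem vectors} removes the assumptions on $H$ from the rigidity results of \cite{Komura}. The quotients below need not be Hausdorff.

\begin{cor}
Let $\varphi\colon C^*_r(G)\to C^*_r(H)$ be a surjective *-homomorphism with $\varphi(C_0(G^{(0)}))=C_0(H^{(0)})$. Then $F\defeq\rho(Y)$ is closed and invariant, and $G_F/\Iso(G_F)^\circ$ is isomorphic to $H/\Iso(H)^\circ$.
\end{cor}

\begin{proof}
The set $F$ is closed because $\rho$ is proper, and it is invariant by Lemma \ref{lem vectors}. Here $Y=H^{(0)}$ and $\rho$ is injective, so we identify $H^{(0)}$ with $F$. The two quotients are the groupoids of germs of the partial homeomorphisms of $F$ given by open bisections \cite[Proposition 3.2]{Renault08}. It suffices to show that $G_F$ and $H$ give the same germs.

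Let $U\in\Bis(G)$ and $f\in C_c(U)$, and let $W\in\Bis(H)$ be contained in $\supp^\circ(\varphi(f))$. By Lemma \ref{lem vectors}, $W$ and $U\cap G_F$ define the same map on $d(W)$. The germ of every $\alpha\in G_F$ arises in this way, since $\xi_{\alpha,d(\alpha)}\neq0$. Every $\eta\in H$ lies in such a set $W$, since $\varphi$ is surjective.
\end{proof}

\subsection{Kernel groups of spatial *-homomorphisms}\label{subsec kernels}

We now compare temperedness with properties of the group $K$. One direction is easy.

\begin{lem}\label{lem amenable}
If $K\subset G_x^x$ is amenable, then $(K,\chi)$ is tempered for every character $\chi$.
\end{lem}

\begin{proof}
The compression of $\lambda(f)$ to $\ell^2(K)$ is $\sum_{k\in K}f(k)\lambda_K(k)$, and $\chi$ extends to a character of $C^*_r(K)=C^*(K)$.
\end{proof}

In the other direction, a tempered pair need not have F\o lner sets inside $K$. It does have F\o lner sets in $G$, with ranges arbitrarily close to $x$.

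\begin{lem}\label{lem Folner}
Let $(K,\chi)$ be a tempered pair at $x$, and assume that each of $U_1,\dots,U_n\in\Bis(G)$ meets $K$. Let $V\subset\bigcap_id(U_i)$ be an open neighbourhood of $x$ and let $\varepsilon>0$. Then there is a nonempty finite set $E\subset r^{-1}(V)$ such that
\[
\sum_{i=1}^n\lvert U_iE\setminus E\rvert<\varepsilon\lvert E\rvert.
\]
\end{lem}

\begin{proof}
Put $U_0\defeq G^{(0)}$. For $0\le i\le n$, let $k_i$ be the unique element of $U_i\cap K$, and take $f_i\in C_c(U_i\cap d^{-1}(V))$ with $0\le f_i\le1$ and $f_i(k_i)=1$. The function $f\defeq\sum_{i=0}^n\overline{\chi(k_i)}f_i$ satisfies $\omega_{K,\chi}(f)=n+1$. Hence $\lVert f\rVert=n+1$. Since $\lambda(f)\delta_\beta=0$ unless $r(\beta)\in V$, there are finitely supported unit vectors $\xi_j\in\ell^2(r^{-1}(V))$ with $\lVert\lambda(f)\xi_j\rVert\to n+1$.

Define isometries $v_i\colon\ell^2(r^{-1}(V))\to\ell^2(G)$ by $v_i\delta_\beta\defeq\delta_{U_i\beta}$. We have $\lvert\lambda(f)\xi_j\rvert\le\sum_{i=0}^nv_i\lvert\xi_j\rvert$ pointwise. So the norm of this sum of $n+1$ unit vectors tends to $n+1$, and their mutual inner products tend to $1$. As $v_0$ is the inclusion, $\lVert v_i\lvert\xi_j\rvert-\lvert\xi_j\rvert\rVert\to0$ for each $i$. By the Cauchy--Schwarz inequality, $\mu\defeq\lvert\xi_j\rvert^2$ satisfies
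\[
\sum_{i=1}^n\lVert v_i\mu-\mu\rVert_1\le2\sum_{i=1}^n\bigl\lVert v_i\lvert\xi_j\rvert-\lvert\xi_j\rvert\bigr\rVert<\varepsilon
\]
for large $j$. We finish with Namioka's trick. For $E_t\defeq\{\beta\mid\mu(\beta)>t\}$, we have
\[
\int_0^\infty\lvert E_t\rvert\,dt=1,\qquad\int_0^\infty\lvert U_iE_t\mathbin{\triangle}E_t\rvert\,dt=\lVert v_i\mu-\mu\rVert_1.
\]
Hence $E=E_t$ has the required property for some $t>0$.
\end{proof}

\begin{prop}\label{prop sofic}
Let $(K,\chi)$ be a tempered pair at $x$. Then $K$ is sofic.

More precisely, let $K_0\subset K$ be a countable subgroup. For each $k\in K_0$, fix $U_k\in\Bis(G)$ containing $k$ and an open neighbourhood $V_k\subset d(U_k)$ of $x$. Then $K_0$ has a sofic approximation $\sigma_n\colon K_0\to\Sym(E_n)$ with $E_n\subset G$ such that, for each $k\in K_0$, we have $r(E_n)\subset V_k$ for large $n$, and the proportion of $\beta\in E_n$ with $\sigma_n(k)\beta=U_k\beta$ tends to $1$.
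\end{prop}

\begin{proof}
Write $K_0$ as an increasing union of nonempty finite sets $S_n$, and fix $n$. There is an open neighbourhood $V\subset\bigcap_{k\in S_n}V_k$ of $x$ such that the following hold for all $z\in V$.
\begin{enumerate}
\item If $s,t,st\in S_n$, then $U_s(U_tz)$ is defined and equals $U_{st}z$.
\item If $s,t\in S_n$ are distinct, then $U_sz\neq U_tz$.
\end{enumerate}
Indeed, (1) holds near $x$ because $U_sU_t\cap U_{st}$ is an open neighbourhood of $st$, and (2) holds near $x$ because $G$ is Hausdorff. Both statements then hold with $z$ replaced by any $\beta\in r^{-1}(V)$.

By Lemma \ref{lem Folner}, there is a nonempty finite set $E_n\subset r^{-1}(V)$ such that
\[
E_n'\defeq\{\beta\in E_n\mid U_k\beta\in E_n\text{ for all }k\in S_n\}
\]
has more than $(1-1/n)\lvert E_n\rvert$ elements. For $k\in S_n$, choose a permutation $\sigma_n(k)$ of $E_n$ such that $\sigma_n(k)\beta=U_k\beta$ whenever $U_k\beta\in E_n$. For $k\notin S_n$, put $\sigma_n(k)\defeq\id$.

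Let $\beta\in E_n'$ and $s,t,st\in S_n$. Both $U_t\beta$ and $U_s(U_t\beta)=U_{st}\beta$ lie in $E_n$, so $\sigma_n(s)\sigma_n(t)\beta=\sigma_n(st)\beta$. By (2), $\sigma_n(s)\beta\neq\sigma_n(t)\beta$ for distinct $s,t\in S_n$. Thus $(\sigma_n)$ has all the required properties.
\end{proof}

\begin{prop}\label{prop exact}
If $C^*_r(G)$ is exact and $(K,\chi)$ is tempered in $G$, then $K$ is amenable.
\end{prop}

\begin{proof}
It suffices to show that every countable subgroup $K_0\subset K$ is amenable. For $k\in K_0$, choose $U_k$ and $V_k$ as in Proposition \ref{prop sofic}, with $V_k$ so small that some $f_k\in C_c(U_k)$ with $0\le f_k\le1$ equals $1$ on $U_k\cap d^{-1}(V_k)$. Let $\sigma_n\colon K_0\to\Sym(E_n)$ be the resulting sofic approximation.

Put $A\defeq C^*_r(G)$ and $B\defeq\prod_nB(\ell^2(E_n))$, and fix a free ultrafilter on $\N$. Let $\tau$ be the tracial state on $B$ obtained as the ultralimit of the normalized traces, and put $J\defeq\{b\in B\mid\tau(b^*b)=0\}$. Let $u_k\in B$ be the sequence of permutation matrices of $\sigma_n(k)$. Then $k\mapsto u_k+J$ is a unitary representation of $K_0$, and $\tau(u_k)=0$ unless $k$ is the unit. Since $\tau$ is faithful on $B/J$, the assignment $\lambda_{K_0}(k)\mapsto u_k+J$ extends to an embedding $C^*_r(K_0)\subset B/J$.

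The unit vectors
\[
\zeta_n\defeq\lvert E_n\rvert^{-1/2}\sum_{\beta\in E_n}\delta_\beta\otimes\delta_\beta\in\ell^2(G)\otimes\ell^2(E_n)
\]
define states on $A\otimes B$. Let $\psi$ be their ultralimit. For $b=(b_n)\in B$, the number $\lVert(1\otimes b_n)\zeta_n\rVert^2$ is the normalized trace of $b_n^*b_n$. Hence $\lvert\psi(a\otimes b)\rvert\le\lVert a\rVert\tau(b^*b)^{1/2}$, and $\psi$ vanishes on $A\otimes J$. By exactness, $\psi$ descends to a state on $A\otimes(B/J)$.

For large $n$, the value of the $n$-th state at $f_k\otimes u_k$ is the proportion of $\beta\in E_n$ with $U_k\beta=\sigma_n(k)\beta$. So $\psi(f_k\otimes u_k)=1$. For every finite set $S\subset K_0$, we get
\[
\lvert S\rvert\le\Bigl\lVert\sum_{k\in S}f_k\otimes\lambda_{K_0}(k)\Bigr\rVert\le\Bigl\lVert\sum_{k\in S}\lambda_{K_0}(k)\Bigr\rVert.
\]
For the second inequality, regard a vector as a function $\zeta\colon K_0\to\ell^2(G)$, and note that $\lVert\sum_k\lambda(f_k)\zeta(k^{-1}t)\rVert\le\sum_k\lVert\zeta(k^{-1}t)\rVert$ for each $t\in K_0$. Therefore $K_0$ is amenable.
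\end{proof}

Without exactness, amenability still holds at generic units. For second countable groupoids, the next lemma also follows from \cite[Theorem 5.1]{CN2}. We give a proof that needs no countability.

\begin{lem}\label{lem generic}
For every compact set $C\subset G$, there is a meagre set $\mathcal M_C\subset G^{(0)}$ such that $K\cap C$ generates an amenable group whenever $(K,\chi)$ is a tempered pair at a unit outside $\mathcal M_C$.
\end{lem}

\begin{proof}
Cover $C$ by $U_1,\dots,U_n\in\Bis(G)$. The set $d(U_i\cap\Iso(G))$ is relatively closed in $d(U_i)$. Let $W_i$ be its interior. Then $d(U_i\cap\Iso(G))\setminus W_i$ is nowhere dense, and $U_i$ preserves $G^z$ for every $z\in W_i$.

For a nonempty set $I\subset\{1,\dots,n\}$ and $m\geq1$, let $O_{I,m}$ be the set of $z\in\bigcap_{i\in I}W_i$ for which some finite set $E\subset G^z$ satisfies
\begin{equation}\label{eq Folner}
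\sum_{i\in I}\lvert U_iE\setminus E\rvert<\lvert E\rvert/m.
\end{equation}
We claim that $O_{I,m}$ is open. Given such $z$ and $E$, choose pairwise disjoint open bisections $B_\beta\ni\beta$ for $\beta\in E$. For $z'$ near $z$, let $\beta(z')$ be the element of $B_\beta$ with range $z'$. Suppose that $U_i\beta=\beta'$ with $i\in I$ and $\beta,\beta'\in E$. For $z'$ near $z$, the element $U_i\beta(z')$ lies in $B_{\beta'}$ and has range $z'$, so it equals $\beta'(z')$. Thus $\{\beta(z')\mid\beta\in E\}$ satisfies \eqref{eq Folner}, and the claim follows.

Let $\mathcal M_C$ be the union of the sets $d(U_i\cap\Iso(G))\setminus W_i$ and the boundaries of the sets $O_{I,m}$. It is meagre. Let $(K,\chi)$ be a tempered pair at $x\notin\mathcal M_C$. Put $I\defeq\{i\mid U_i\cap K\neq\emptyset\}$, which we may assume to be nonempty. Then $x\in\bigcap_{i\in I}W_i$.

For every open neighbourhood $V\subset\bigcap_{i\in I}W_i$ of $x$, Lemma \ref{lem Folner} gives a finite set $E\subset r^{-1}(V)$ satisfying \eqref{eq Folner}. Both sides of \eqref{eq Folner} are additive over the pieces $E\cap G^z$, so one of these pieces satisfies it too. Hence $x\in\overline{O_{I,m}}$, and therefore $x\in O_{I,m}$, for every $m$.

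Let $K'$ be the group generated by the elements $U_ix\in K$ with $i\in I$. We have shown that its representation on $\ell^2(G^x)$ has almost invariant vectors. As $K'$ acts freely on $G^x$, this representation is a multiple of $\lambda_{K'}$. So $K'$ is amenable, and it contains $K\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The first assertion and (1) are Propositions \ref{prop triple} and \ref{prop bounded}. Part (2) follows from (1), Lemma \ref{lem amenable} and Propositions \ref{prop sofic} and \ref{prop exact}.

We prove (3). The set $F$ is closed and invariant because $\rho$ is proper and equivariant. Since $G\ltimes Y=G_F\ltimes Y$, we can regard $(Y,\Phi,c)$ as a triple from $G_F$ to $H$, with the same kernel groups. By (1), condition (a) holds if and only if every $(K_y,\chi_y)$ is tempered in $G_F$.

Clearly (c) implies (b). Assume (b), and let $f\in C_c(G_F)$. The value $\omega_{K_y,\chi_y}(f)$ does not change if $K_y$ is replaced by the subgroup generated by $K_y\cap\supp(f)$. By Lemma \ref{lem amenable} for $G_F$, we have $\lvert\omega_{K_y,\chi_y}(f)\rvert\le\lVert f\rVert_{C^*_r(G_F)}$ for a dense set of $y\in Y$. The left hand side is continuous in $y$ by \eqref{eq expectation}. So the inequality holds for all $y$, and (a) follows.

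Now assume (a), and let $\rho\colon Y\to F$ be quasi-open. For a compact set $C\subset G_F$, let $\mathcal M_C\subset F$ be given by Lemma \ref{lem generic} for $G_F$. Then $\rho^{-1}(\mathcal M_C)$ is meagre in $Y$, and $K_y\cap C$ generates an amenable group for every $y$ outside this set. Baire's theorem gives (b). If $G_F$ is an increasing union of compact sets $C_m$, then $K_y$ is an increasing union of amenable groups for every $y$ outside the meagre set $\bigcup_m\rho^{-1}(\mathcal M_{C_m})$. This gives (c).
\end{proof}

We close the subsection with applications. The first is immediate from the theorem.

\begin{cor}\label{cor exact}
Assume that $C^*_r(G)$ is exact. Then the spatial *-homomorphisms $C^*_r(G)\to C^*_r(H)$ correspond bijectively to the triples all of whose kernel groups are amenable. Each of them factors through $C^*_r(G_F)$, where $F=\rho(Y)$.
\end{cor}

In the setting of \cite{Komura}, the theorem takes the following form.

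\begin{cor}\label{cor Komura}
Let $H$ be effective, and let $\varphi\colon C^*_r(G)\to C^*_r(H)$ be a *-homomorphism which maps $C_0(G^{(0)})$ onto an ideal of $C_0(H^{(0)})$. Then there are a closed invariant set $F\subset G^{(0)}$, a continuous homomorphism $\Phi\colon G_F\to H$ which restricts to an open embedding of $F$, and a continuous cocycle $c\colon G_F\to\T$ such that
\[
\varphi(f)(\eta)=\sum_{\alpha\in\Phi^{-1}(\eta)}c(\alpha)f(\alpha)\qquad(f\in C_c(G),\ \eta\in H).
\]
The groups $K_x\defeq\Phi^{-1}(\Phi(x))$ with $x\in F$ are sofic. Moreover, $\varphi$ factors through $C^*_r(G_F)$ if and only if, for every compact set $C\subset G_F$, the set $K_x\cap C$ generates an amenable group for a dense set of $x\in F$. For $\sigma$-compact $G$, this holds if and only if $K_x$ is amenable for a dense set of $x\in F$.
\end{cor}

\begin{proof}
By Proposition \ref{prop automatic}, $\varphi$ is spatial and $\rho\colon Y\to F$ is a homeomorphism. Identify $G\ltimes Y$ with $G_F$ and apply Theorem \ref{thm main}.
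\end{proof}

For Hausdorff $\sigma$-compact groupoids with Hausdorff quotients, we can replace the sufficient condition in \cite[Proposition 2.6]{KKLRU} by a necessary and sufficient one.

\begin{cor}\label{cor quotient}
Let $G$ be $\sigma$-compact and let $M\subset G$ be a clopen normal subgroupoid. Summation over the cosets of $M$ extends to a *-homomorphism $C^*_r(G)\to C^*_r(G/M)$ if and only if $M_x$ is amenable for a dense set of $x\in G^{(0)}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm main} (3) with $Y=G^{(0)}$, the quotient map $\Phi$ and $c=1$.
\end{proof}

Willett \cite{Willett} showed that the equality $C^*(G)=C^*_r(G)$ does not force the isotropy groups to be amenable. It does restrict them.

\begin{cor}
If the canonical map $C^*(G)\to C^*_r(G)$ is injective, then every isotropy group of $G$ is sofic.
\end{cor}

\begin{proof}
Represent $C_c(G)$ on $\ell^2(r(G_x))$ by $f\cdot\delta_z\defeq\sum_{\alpha\in G_z}f(\alpha)\delta_{r(\alpha)}$. The vector functional of $\delta_x$ is $\omega_{G_x^x,1}$, which is therefore contractive for the full norm. So $(G_x^x,1)$ is tempered, and Proposition \ref{prop sofic} applies.
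\end{proof}

\subsection{Realization of sofic kernel groups}\label{subsec realization}

This subsection is devoted to the following converse of the soficity statement in Theorem \ref{thm main}.

\begin{thm}\label{thm realization}
Let $L$ be a second countable \'etale groupoid. There are a second countable effective \'etale groupoid $G$, a closed invariant set $F\subset G^{(0)}$ and an identification $G_F=L$ with the following property. For every \'etale groupoid $H$ and every triple $(Y,\Phi,c)$ from $L$ to $H$, the map
\[
C_c(G)\ni f\mapsto\varphi_{\Phi,c}(f|_L)\in C_c(H)
\]
extends to a *-homomorphism $C^*_r(G)\to C^*_r(H)$ if and only if every kernel group $K_y$ is sofic.

If $L^{(0)}$ is compact, then so is $G^{(0)}$. If $L^{(0)}$ is totally disconnected, then so is $G^{(0)}$.
\end{thm}

Note that $G$ depends only on $L$. The construction has three steps. We cover $L$ by a groupoid $P$ with free isotropy groups, we form the groupoid $Q$ of all cosets of subgroups in $P$, and we enlarge $Q$ to an effective groupoid. We may assume that $L$ is nonempty, and we put $X\defeq L^{(0)}$.

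\begin{lem}
There are a second countable \'etale groupoid $P$ with unit space $X$ and a surjective homomorphism $\pi\colon P\to L$ such that $\pi$ is a local homeomorphism, $\pi|_X=\id$, and every isotropy group of $P$ is free.
\end{lem}

\begin{proof}
Cover $L$ by countably many open bisections $U_s$, and let $\F$ be the free group on the indices $s$. For a reduced word $w=s_1^{\epsilon_1}\cdots s_m^{\epsilon_m}$ with $\epsilon_i=\pm1$, put $U_w\defeq U_{s_1}^{\epsilon_1}\cdots U_{s_m}^{\epsilon_m}$. For the empty word $e$, put $U_e\defeq X$. Then $U_w^{-1}=U_{w^{-1}}$. Since $U_uU_u^{-1}\subset X$ for all $u$, we also have $U_vU_w\subset U_{vw}$. Hence
\[
P\defeq\{(w,\alpha)\in\F\times L\mid\alpha\in U_w\}
\]
is an open subgroupoid of $\F\times L$ with unit space $\{e\}\times X$. Let $\pi$ be the second projection. As $U_e=X$, the first projection embeds each isotropy group of $P$ into $\F$. These groups are free by the Nielsen--Schreier theorem.
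\end{proof}

The kernel $N\defeq\pi^{-1}(X)$ is a clopen normal subgroupoid of $P$. Let $Z$ be the set of all subgroups of isotropy groups of $P$, and let $p(S)\in X$ be the unit of $S\in Z$. We give $Z$ the topology generated by the sets
\begin{align*}
Z^+(W)&\defeq\{S\in p^{-1}(d(W))\mid W\cap S\neq\emptyset\},\\
Z^-(W)&\defeq\{S\in p^{-1}(d(W))\mid W\cap S=\emptyset\}
\end{align*}
with $W\in\Bis(P)$. Thus $S_n\to S$ if and only if $p(S_n)\to p(S)$ and
\begin{equation}\label{eq convergence}
1_{S_n}(\gamma_n)\to1_S(\gamma)\quad\text{whenever $\gamma_n\to\gamma$ in $P$ and $d(\gamma_n)=p(S_n)$}.
\end{equation}
On a fibre of $p$, this is pointwise convergence of indicator functions. The space $Z$ is the Chabauty space of $P$; compare \cite[Section 7]{KKLRU}. We include a proof of the properties that we need.

\begin{lem}
The space $Z$ is second countable, locally compact and Hausdorff. The map $p$ is continuous and proper, and the conjugation action of $P$ on $Z$ is continuous.
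\end{lem}

\begin{proof}
The map $p$ is continuous because $p^{-1}(V)=Z^+(V)$ for open $V\subset X$. The topology is unchanged if $W$ runs only through a countable base of bisections, so $Z$ is second countable. Two subgroups with different units are separated by $p$, and two distinct subgroups with the same unit are separated by some pair $Z^\pm(W)$. So $Z$ is Hausdorff.

Suppose that $p(S_n)\to x$. For each $\gamma\in P_x$, there is a sequence $\gamma_n\to\gamma$ with $d(\gamma_n)=p(S_n)$, and it is unique up to finitely many terms. Since $P_x$ is countable, we may pass to a subsequence along which $1_{S_n}(\gamma_n)$ converges for every $\gamma\in P_x$. Let $S$ be the set of $\gamma$ for which the limit is $1$. It is the set of limits of convergent sequences whose $n$-th term lies in $S_n$, so it is a subgroup of $P_x^x$. By \eqref{eq convergence}, $S_n\to S$. Hence $p$ is proper, and $Z$ is locally compact.

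Let $S_n\to S$ and $\beta_n\to\beta$ with $d(\beta_n)=p(S_n)$, and let $\gamma_n\to\gamma$ with $d(\gamma_n)=r(\beta_n)$. If $\gamma_n\in\beta_nS_n\beta_n^{-1}$ for infinitely many $n$, then $\beta^{-1}\gamma\beta\in S$ by \eqref{eq convergence} along that subsequence. Conversely, let $\gamma=\beta\kappa\beta^{-1}$ with $\kappa\in S$. Take $\kappa_n\to\kappa$ with $d(\kappa_n)=p(S_n)$. Then $\kappa_n\in S_n$ for large $n$. The sequences $\beta_n\kappa_n\beta_n^{-1}$ and $\gamma_n$ have the same limit and the same domains, so they eventually agree. This proves $\beta_nS_n\beta_n^{-1}\to\beta S\beta^{-1}$.
\end{proof}

The set $M\defeq\{(\gamma,S)\in P\ltimes Z\mid\gamma\in S\}$ is a normal subgroupoid of $P\ltimes Z$, and it is clopen by \eqref{eq convergence}. Hence
\[
Q\defeq(P\ltimes Z)/M
\]
is a second countable Hausdorff \'etale groupoid with unit space $Z$. We write $[\gamma,S]$ for the class of $(\gamma,S)$. Thus $[\gamma,S]=[\gamma',S]$ if and only if $\gamma S=\gamma'S$.

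Since $N$ is clopen, $x\mapsto N_x$ is a continuous section of $p$. It is therefore a homeomorphism from $X$ onto a closed set $F\subset Z$, and $F$ is invariant because $N$ is normal. The homomorphism $P\ni\gamma\mapsto[\gamma,N_{d(\gamma)}]\in Q_F$ is a surjective local homeomorphism with the same fibres as $\pi$. So we can identify $L$ with $Q_F$ by
\[
\pi(\gamma)=[\gamma,N_{d(\gamma)}].
\]

The next proposition is the main step. Because the isotropy groups of $P$ are free, a sofic approximation lifts to honest actions, and most of their stabilizers are points of $Z$ close to $F$.

\begin{prop}\label{prop realization}
Let $x\in X$, let $K\subset L_x^x$ be a sofic subgroup and let $\chi$ be a character of $K$. Then $(K,\chi)$ is tempered in $Q$.
\end{prop}

\begin{proof}
The group $\Lambda\defeq\pi^{-1}(K)\subset P^x_x$ is free, and $\Lambda/N_x=K$ is countable. Take a sofic approximation $\sigma_n\colon K\to\Sym(E_n)$. Define an action of $\Lambda$ on $E_n$ by letting each element $b$ of a fixed free basis act as $\sigma_n(\pi(b))$. By induction on the word length of $\gamma\in\Lambda$, the proportion of $e\in E_n$ with $\gamma e=\sigma_n(\pi(\gamma))e$ tends to $1$. Hence
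\begin{equation}\label{eq fixed}
\lim_{n\to\infty}\frac{\lvert\{e\in E_n\mid\gamma e=e\}\rvert}{\lvert E_n\rvert}=1_{N_x}(\gamma)\qquad(\gamma\in\Lambda).
\end{equation}
The group $A\defeq\chi(K)\subset\T$ is countable and abelian, so it has a F\o lner sequence $(A_n)$. Let $\Lambda$ act on $\Omega_n\defeq E_n\times A$ by
\[
\gamma(e,a)\defeq(\gamma e,\chi(\pi(\gamma))a),
\]
and put $\Omega'_n\defeq E_n\times A_n$.

We induce this action to $P$. Let $T_n$ be the quotient of the set $P_x\times\Omega_n$ by the relation $(\gamma\kappa,t)\sim(\gamma,\kappa t)$ for $\kappa\in\Lambda$. The groupoid $P$ acts on the set $T_n$ by left multiplication in the first coordinate. We identify $t\in\Omega_n$ with the class of $(x,t)$. For $\gamma\in P_x$ and $t\in\Omega_n$, we then have $\gamma t\in\Omega_n$ if and only if $\gamma\in\Lambda$.

Let $S_t\in Z$ be the stabilizer of $t\in T_n$, so that $S_{\gamma t}=\gamma S_t\gamma^{-1}$. For $f\in C_c(Q)$, put
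\[
\theta_n(f)\delta_t\defeq\sum_{[\gamma,S_t]\in Q_{S_t}}f([\gamma,S_t])\,\delta_{\gamma t}\qquad(t\in T_n).
\]
The map $[\gamma,S_t]\mapsto\gamma t$ is a bijection from $Q_{S_t}$ onto the orbit of $t$, and it carries the restriction of $\lambda(f)$ to that of $\theta_n(f)$. Hence $\theta_n(f)$ is an operator on $\ell^2(T_n)$ of norm at most $\lVert f\rVert$. Define unit vectors
\[
\zeta_n\defeq\lvert\Omega_n'\rvert^{-1/2}\sum_{(e,a)\in\Omega_n'}\overline a\,\delta_{(e,a)}.
\]
It suffices to prove that
\begin{equation}\label{eq limit}
\lim_{n\to\infty}\langle\zeta_n,\theta_n(f)\zeta_n\rangle=\omega_{K,\chi}(f)\qquad(f\in C_c(Q)).
\end{equation}

By linearity, we may assume that $f$ is supported in the open bisection $\{[\gamma,S]\in Q\mid\gamma\in W\}$ for some $W\in\Bis(P)$. If $W\cap\Lambda=\emptyset$, then all the terms in \eqref{eq limit} are zero. Otherwise, let $\gamma$ be the unique element of $W\cap\Lambda$. Then $\omega_{K,\chi}(f)=\chi(\pi(\gamma))f([\gamma,N_x])$, and
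\begin{equation}\label{eq average}
\langle\zeta_n,\theta_n(f)\zeta_n\rangle=\frac{\chi(\pi(\gamma))}{\lvert\Omega_n'\rvert}\sum_{t\in\Omega_n'\cap\gamma^{-1}\Omega_n'}f([\gamma,S_t]).
\end{equation}
By the F\o lner property, $\lvert\Omega_n'\cap\gamma^{-1}\Omega_n'\rvert/\lvert\Omega_n'\rvert\to1$. For $t=(e,a)\in\Omega_n$, we have
\[
S_t=\{\kappa\in\Lambda\mid\kappa e=e,\ \chi(\pi(\kappa))=1\}.
\]
So, by \eqref{eq fixed}, for each $\kappa\in P_x$ the proportion of $t\in\Omega_n'$ with $1_{S_t}(\kappa)=1_{N_x}(\kappa)$ tends to $1$. Consequently, for each neighbourhood of $N_x$ in $p^{-1}(x)$, the proportion of $t\in\Omega_n'$ with $S_t$ in that neighbourhood tends to $1$. The function $S\mapsto f([\gamma,S])$ is bounded and continuous on $p^{-1}(x)$. Hence \eqref{eq average} converges to $\chi(\pi(\gamma))f([\gamma,N_x])$, which proves \eqref{eq limit}.
\end{proof}

It remains to make $Q$ effective. We do this by adding a dense set of isolated points with trivial isotropy.

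\begin{lem}\label{lem effective}
There is a second countable effective \'etale groupoid $G$ such that $Z$ is a closed invariant subset of $G^{(0)}$ and $G_Z=Q$. Moreover, there is a proper continuous map $G^{(0)}\to Z$ with countable fibres.
\end{lem}

\begin{proof}
Let $(z_n)$ be a sequence that lists each point of a countable dense subset of $Z$ infinitely often. Consider the countable discrete space $D\defeq\{(n,\beta)\mid n\in\N,\ \beta\in Q_{z_n}\}$ and its one-point compactification $D\cup\{\infty\}$. The set
\[
\widehat Z\defeq(Z\times\{\infty\})\cup\{(r(\beta),(n,\beta))\mid(n,\beta)\in D\}
\]
is closed in $Z\times(D\cup\{\infty\})$. So it is second countable, locally compact and Hausdorff, and its projection to $Z$ is proper with countable fibres. We write $\widehat Z=Z\sqcup D$. The points of $D$ are isolated, and the points $(n,z_n)$ accumulate at every point of $Z$.

Let $Q$ act on $\widehat Z$, with the projection as anchor map, by $\alpha\cdot d(\alpha)\defeq r(\alpha)$ on $Z$ and $\alpha\cdot(n,\beta)\defeq(n,\alpha\beta)$ on $D$. To check continuity, let $(\alpha_j,w_j)\to(\alpha,w)$. If $w\in D$, then eventually $w_j=w$, and hence eventually $\alpha_j=\alpha$. If $w\in Z$, we must show that the second coordinate of $\alpha_jw_j$ tends to $\infty$. If it does not, then $\alpha_jw_j$ is a fixed point $w'\in D$ along a subsequence. Along this subsequence $r(\alpha_j)$ is constant, so eventually $\alpha_j=\alpha$ and $w_j=\alpha^{-1}w'$. This contradicts $w_j\to w$.

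Put $G\defeq Q\ltimes\widehat Z$. Then $G_Z=Q$. The points of the dense set $D$ have trivial isotropy, so $G$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm realization}]
Take $G$ from Lemma \ref{lem effective}. The set $F\subset Z\subset G^{(0)}$ is closed and invariant, and $G_F=Q_F=L$. The composite $G^{(0)}\to Z\to X$ is proper, and both maps have totally disconnected fibres. This gives the last two assertions.

A triple from $L$ to $H$ is also a triple from $G$ to $H$, with the same kernel groups. If the associated map extends to $C^*_r(G)$, then these groups are sofic by Theorem \ref{thm main} (2). Conversely, if they are sofic, then every $(K_y,\chi_y)$ is tempered in $Q$ by Proposition \ref{prop realization}. Since restriction from $G$ to $G_Z=Q$ is contractive, these pairs are tempered in $G$. The map extends by Theorem \ref{thm main} (1).
\end{proof}

The result is already of interest when $H$ is the trivial group. A character $\varphi\colon C^*_r(G)\to\C$ satisfies the assumptions of Corollary \ref{cor Komura}. Its invariant set $F$ is a single point, and its kernel group is the whole group $G_F$.

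\begin{cor}\label{cor sofic}
For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is sofic.
\item There are an \'etale groupoid $G$ and a character $\varphi$ of $C^*_r(G)$ whose invariant set $F$ satisfies $G_F\cong\Gamma$.
\item Condition (2) holds for a second countable effective groupoid $G$ whose unit space is compact and totally disconnected.
\end{enumerate}
Such a character factors through $C^*_r(G_F)$ if and only if $\Gamma$ is amenable. In particular, $\widetilde\varphi$ need not exist when $G$ is effective.
\end{cor}

\begin{proof}
For (1)$\Rightarrow$(3), apply Theorem \ref{thm realization} to $L=\Gamma$, the trivial group $H$ and $c=1$. The implication (3)$\Rightarrow$(2) is trivial. The implication (2)$\Rightarrow$(1) and the statement on factorization follow from Theorem \ref{thm main} (2) and (3).
\end{proof}

For the free group there is a much smaller counterexample to Komura's question, which can be checked by hand.

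\begin{ex}\label{ex free}
Let $\Gamma$ be the free group on two generators, and let $(\Gamma_n)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Let $\mathcal G$ be the associated HLS groupoid \cite{HLS,Willett}. It is a Hausdorff \'etale bundle of groups over $\N\cup\{\infty\}$, with fibres $\Gamma/\Gamma_n$ and $\Gamma$. It acts by left translations on the one-point compactification $X$ of $\bigsqcup_n\Gamma/\Gamma_n$. Put $G\defeq\mathcal G\ltimes X$. Every unit other than $\infty$ has trivial isotropy, so $G$ is effective, and $G_\infty=\Gamma$.

Each $g\in\Gamma$ defines a compact open bisection $U_g$, and these bisections cover $G$. Pick $x_n\in\Gamma/\Gamma_n$, and let $\zeta_n$ be the normalized constant vector on the finite set $G_{x_n}$. For $f\in C(U_g)$, the number $\langle\zeta_n,\lambda(f)\zeta_n\rangle$ is the average of $f(U_gz)$ over $z\in\Gamma/\Gamma_n$. It converges to the value of $f$ at $g\in G_\infty$. Hence $(\Gamma,1)$ is tempered in $G$, and $\varphi(f)\defeq\sum_{g\in G_\infty}f(g)$ defines a character of $C^*_r(G)$ with $F=\{\infty\}$. It does not factor through $C^*_r(\Gamma)$.
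\end{ex}

\begin{rem}
The same groupoids show that Theorem \ref{thm main} (3) is sharp in two respects. First, the dense set in (c) cannot be replaced by all of $Y$. Indeed, Corollary \ref{cor quotient} gives a *-homomorphism $C^*_r(\mathcal G)\to C(\mathcal G^{(0)})$ whose kernel group at $\infty$ is $\Gamma$.

Second, quasi-openness cannot be dropped. Let $G$ and $\varphi$ be as in Example \ref{ex free}, and let $H$ be the disjoint union of $G$ and a point. The spatial *-homomorphism $\id\oplus\varphi\colon C^*_r(G)\to C^*_r(H)$ has $F=G^{(0)}$, so it satisfies (a). Its kernel group at the new isolated point is $\Gamma$, so it fails (b).
\end{rem}

\end{document}
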